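# Maximal (α,β)-leakage for arbitrary gains and any number of guesses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilani, Kurri, Kosut and Sankar computed the maximal leakage to an adversary who makes one guess, has a power gain, and is scored by a β-mean over the outputs. We treat every continuous nondecreasing concave gain vanishing at zero, and every number $k$ of guesses. A single finite-dimensional formula determines the leakage up to the additive term $-\log(1-e^{-k}k^k/k!)$. This term is optimal for each $k$, and for $k=1$ it is NP-hard to do better. For a large class of gains, including the powers, the formula is exact for every $k$. We also determine exactly which gains give the original $(\alpha,\beta)$ formula for all $k$. In particular, maximal $\alpha$-leakage does not depend on the number of guesses when $\alpha>1$.

## 1. Setting and previous results

Alphabets are finite and logarithms are natural. Let $W(y|x)$ be a channel with rows $W_x$. Outputs that occur for no input are ignored. For $\beta\in[1,\infty]$, let $\beta'$ be the conjugate exponent.

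A **gain** is a continuous, nondecreasing, concave function $g:[0,1]\to[0,\infty)$ with $g(0)=0<g(1)$. Section 7 removes concavity. Every gain satisfies
$$g(\lambda t)\ge\lambda g(t)\qquad(0\le\lambda,t\le1).\tag{1}$$

An adversary who makes at most $k$ randomized guesses of $U$ includes each value $u$ with some probability $t_u$. The achievable vectors form the polytope
$$T_k=\Big\{t\in[0,1]^{\mathcal U}:\sum_ut_u\le k\Big\},$$
whose vertices are the indicators of sets of size at most $k$. For $p\ge0$ put
$$V_k(p)=\max_{t\in T_k}\sum_up_u\,g(t_u).$$
For a prior $P$ on $X$, define
$$L^{(k)}_{g,\beta}(P,W)=\sup_{U-X-Y}\log\frac{\big(\sum_yP_Y(y)V_k(P_{U|Y=y})^\beta\big)^{1/\beta}}{V_k(P_U)},\qquad L^{(k)}_{g,\beta}(W)=\sup_PL^{(k)}_{g,\beta}(P,W).$$
For $\beta=\infty$ the mean is a maximum. Multiplying $g$ by a positive constant changes nothing.

Throughout, $\alpha\in(1,\infty]$ and $\theta=1-1/\alpha$. Maximal $(\alpha,\beta)$-leakage is $\theta^{-1}L^{(1)}_{t^\theta,\beta}(W)$. The best previous results known to me are the following.

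**Power gains, one guess.** The main theorem of Gilani, Kurri, Kosut and Sankar [1], which extends [3, 4], states that $L^{(1)}_{t^\theta,\beta}(W)=\log G_{\alpha,\beta}(W)$, where
$$G_{\alpha,\beta}(W)=\max_{x'}\max_{\mu}\Big[\sum_yW(y|x')^{1-\beta}\Big(\sum_x\mu(x)W(y|x)^\alpha\Big)^{\beta/\alpha}\Big]^{1/\beta}.$$
Here $\mu$ ranges over input distributions. For $\alpha=\infty$ the inner power mean is replaced by $\max_xW(y|x)$. The journal version [2] adds conditional, vector and continuous-alphabet forms, still for power gains and one guess. Zarrabian and Sadeghi [7] interpret the same formula through Kolmogorov–Nagumo means.

**Other gains.** For $\beta=1$, Kurri, Sankar and Kosut [6] show that the leakage is at most the maximal leakage $\log\sum_y\max_xW(y|x)$. They prove equality, for every $k$, for nonnegative concave $g$ with $g(0)=0$ and $0<g'(0)<\infty$. They also treat $\beta=\infty$, and the function $1+t$ on binary alphabets.

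**Several guesses.** Maximal leakage does not depend on $k$ [3]. Kurri, Kosut and Sankar [5, Section V] asked whether the same holds for maximal $\alpha$-leakage. It is shown in [6] that $k$ guesses leak at least as much as one.

## 2. New results

For a nonnegative matrix $A$ indexed by $\mathcal X\times\mathcal Y$, define the **$g$-radius**
$$\rho_g(A)=\min_Q\ \max_x\ \sup_{t\in[0,1]^{\mathcal Y}}\frac{\sum_yA(x,y)g(t_y)}{g(Q\cdot t)},$$
where $Q$ ranges over distributions on $\mathcal Y$ and $Q\cdot t=\sum_yQ(y)t_y$. Precisely, $\rho_g(A)$ is the least $c\ge0$ for which some $Q$ satisfies
$$\sum_yA(x,y)g(t_y)\le c\,g(Q\cdot t)\quad\text{for all }x,t.\tag{2}$$
By Jensen's inequality, (2) holds with $c=\sum_y\max_xA(x,y)$ and $cQ(y)=\max_xA(x,y)$. A least $c$ therefore exists by compactness.

For a positive distribution $q$ on $\mathcal Y$, let $B[q]$ be the matrix with entries $W(y|x)q(y)^{-1/\beta'}$. When $\beta=1$, set $B[q]=W$ for every $q$. Put
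$$\rho_{g,\beta}(A)=\sup_{a\ge0,\ \|a\|_{\beta'}\le1}\rho_g(A\operatorname{diag}a),\qquad R_{g,\beta}(W)=\max_{x'}\rho_{g,\beta}(B[W_{x'}]).$$
In particular, $R_{g,1}(W)=\rho_g(W)$. If $\beta>1$ and $W$ has a zero entry, set $R_{g,\beta}(W)=\infty$; then $G_{\alpha,\beta}(W)=\infty$ as well.

Finally, let
$$\gamma_k=1-\frac{e^{-k}k^k}{k!}\ \ge\ 1-\frac1{\sqrt{2\pi k}}.$$

**Theorem 1 (all gains).** For every gain $g$, channel $W$, $\beta\in[1,\infty]$ and $k\ge1$,
$$\log R_{g,\beta}(W)+\log\gamma_k\ \le\ L^{(k)}_{g,\beta}(W)\ \le\ \log R_{g,\beta}(W).$$
Consequently,
$$\sup_kL^{(k)}_{g,\beta}(W)=\lim_{k\to\infty}L^{(k)}_{g,\beta}(W)=\log R_{g,\beta}(W).$$
For each full-support prior $P$, the same statements hold for $L^{(k)}_{g,\beta}(P,W)$, with $\rho_{g,\beta}(B[P_Y])$ in place of $R_{g,\beta}(W)$.

Thus even the single-guess leakage is determined to within $\log\frac e{e-1}<0.46$, uniformly in the gain, the channel and $\beta$.

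Call a gain $f$ a **tangent** of $g$ if $g(\sigma_n\tau)/g(\sigma_n)\to f(\tau)$ for all $\tau\in[0,1]$, along some positive sequence $\sigma_n\to0$.

**Theorem 2 (exactness).** Suppose $g=f\circ h$, where $f$ is a tangent of $g$ and $h:[0,1]\to[0,1]$ is concave. Then $\rho_g=\rho_f$, and the upper bounds in Theorem 1 are equalities for every $k$.

Define the doubling constant $d(g)=\sup_{0<t\le1/2}g(2t)/g(t)$.

**Theorem 3 (the exact scope of the $(\alpha,\beta)$ formula).** Let $1<\alpha\le\infty$ and $1\le\beta<\infty$. Consider the following property of a gain $g$:
$$L^{(k)}_{g,\beta}(W)=\log G_{\alpha,\beta}(W)\quad\text{for all }W\text{ and all }k.\tag{$*$}$$

- **(a)** If $\beta<\alpha$, then $(*)$ holds if and only if $g^{1/\theta}$ is concave and $d(g)=2^\theta$.
- **(b)** If $\alpha\le\beta$, then $(*)$ holds if and only if $g^{\beta/(\beta-1)}$ is concave. The leakage is then $1-1/\beta$ times the local Rényi differential privacy of order $\beta$.
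- **(c)** For each fixed $k$, $L^{(k)}_{g,1}$ equals maximal leakage on every channel if and only if $d(g)=2$.

**Theorem 4 (optimality).**

- **(a)** For each $k$, the constant $\gamma_k$ in Theorem 1 cannot be increased, already for $\beta=1$.
- **(b)** Fix $\eta>0$. Unless P = NP, no polynomial-time algorithm, given a rational channel $W$ and integers $\ell,m\ge2$, outputs an interval of length at most $\log\frac e{e-1}-\eta$ containing $L^{(1)}_{g,1}(W)$ for the gain
$$g(t)=t+\frac{t^{1/m}}{(e-2)\ell}.$$

**Comparison and examples.**

- Theorem 3 with $g=t^\theta$ and $k=1$ is the theorem of [1]. With $\beta=1$ and general $k$, it answers the question of [5] for all $\alpha>1$.
- The gains $(1-e^{-t})^\theta$ and $(t\log(e/t))^\theta$ also satisfy the condition in Theorem 3(a).
- For nondecreasing gains, Theorem 3(c) replaces the sufficient condition of [6] by a necessary and sufficient one. It covers $t\log(e/t)$, whose derivative at zero is infinite.
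- Theorem 2 gives exact values outside the $(\alpha,\beta)$ family. Let $g$ interpolate $\sqrt t$ linearly between the points $4^{-n}$. Then $g(t/4)=g(t)/2$, so $g$ is its own tangent. But $d(g)=3/2$, and $g^{1/\theta}$ is not concave for any $\theta<1$. So $L^{(1)}_{g,1}=\log\rho_g$ differs from every $\log G_{\alpha,1}$.

**Sources of ideas.** Splitting inputs into many atoms is the shattering method of [3]. The auxiliary distribution $Q$ plays the same role as in the Rényi radius [8]. The constant $\gamma_k$, the use of convex order to obtain it, and subset channels as extremal examples come from work on coding and coverage [9, 10]. Tangents are analogous to the rescaling limits used for Orlicz sequence spaces [13]. Only Theorem 4(b) relies on a non-classical external result, which is stated where it is used.

## 3. Reduction to lists

The function $V_k$ is monotone, positively homogeneous and subadditive. It is unchanged by appending zero coordinates.

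A **list** is a nonempty finite family of atoms $u$, each with a weight $p_u>0$ and a label $x_u\in\mathcal X$. Write $pA_y$ for the vector $(p_uA(x_u,y))_u$, and define
$$M_{k,\beta}(A)=\sup_{\text{lists}}\frac{\|(V_k(pA_y))_y\|_\beta}{V_k(p)},\qquad M_k=M_{k,1}.$$
Duality of norms gives
$$M_{k,\beta}(A)=\sup_{a\ge0,\ \|a\|_{\beta'}\le1}M_k(A\operatorname{diag}a).\tag{3}$$

The map $M_{k,\beta}$ is monotone, positively homogeneous and subadditive. It is unchanged by adding zero rows or columns. One-atom lists and the monotonicity of $V_k$ give
$$\max_x\|A(x,\cdot)\|_\beta\le M_{k,\beta}(A)\le\sum_y\max_xA(x,y).\tag{4}$$
It follows that $M_{k,\beta}$ is Lipschitz in $A$, uniformly in $k$.

**Lemma 5.** If $P$ has full support, then
$$\exp L^{(k)}_{g,\beta}(P,W)=M_{k,\beta}(B[P_Y]).$$
If $\beta=1$ or $W$ is strictly positive, then
$$\exp L^{(k)}_{g,\beta}(W)=\max_{x'}M_{k,\beta}(B[W_{x'}]).$$
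In all other cases $L^{(k)}_{g,\beta}(W)=\infty$.

*Proof.* Write $B=B[P_Y]$. By homogeneity, the numerator in the definition of the leakage is the $\ell_\beta$ norm, over $y$, of
$$V_k\Big(\Big(P_U(u)\sum_xP_{X|U}(x|u)B(x,y)\Big)_u\Big).$$
With $P_U$ and $B$ held fixed, this norm is convex in the kernel $P_{X|U}$. It is therefore at most its value at some deterministic kernel, which defines a list. This proves "$\le$" in the first identity. The argument also covers priors without full support when $\beta=1$ or $W>0$.

Conversely, take any list. Rescale it so that the total weight with label $x$ is at most $P(x)$, for every $x$. Split the remaining mass of each $x$ into $N\ge k$ equal atoms. All these atoms together define a variable $U$ that determines $X$, and $X$ has law $P$.

The added atoms do not decrease the numerator. By subadditivity, and Jensen's inequality within each group of $N$ atoms, they increase the denominator by at most $g(k/N)$. Letting $N\to\infty$ proves "$\ge$".

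The second identity is now immediate for $\beta=1$. If $W>0$, convexity of $r\mapsto r^{-1/\beta'}$ gives, entrywise,
$$B[P_Y]\le\sum_{x'}P(x')B[W_{x'}].$$
This yields "$\le$". For "$\ge$", let full-support priors tend to the point mass at $x'$ and use continuity.

Finally, suppose $\beta>1$ and $W(y|x')=0<W(y|x)$. The same limit sends $B[P_Y](x,y)$ to infinity, so the leakage is infinite by (4). ∎

## 4. Proof of Theorem 1

The upper bound is a simulation argument. An adversary who does not see $Y$ can draw an output from $Q$ and act on that instead.

**Lemma 6.** $M_k(A)\le\rho_g(A)$.

*Proof.* Let $(c,Q)$ satisfy (2). Given a list, let $t^y\in T_k$ attain $V_k(pA_y)$. Then $\bar t=\sum_yQ(y)t^y$ lies in $T_k$, and
$$\sum_yV_k(pA_y)=\sum_up_u\sum_yA(x_u,y)g(t^y_u)\le c\sum_up_ug(\bar t_u)\le cV_k(p).\qquad∎$$

For the lower bound we construct a random list. Let $Z_\sigma$ be Poisson with mean $\sigma$, and put
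$$F(\sigma)=\mathbb E\min(k,Z_\sigma),\qquad\omega_-=\Pr(Z_k<k),\qquad\omega_+=\Pr(Z_k>k).$$
Then $\gamma_k=\omega_-+\omega_+$. The derivative $F'(\sigma)=\Pr(Z_\sigma<k)$ is decreasing, so $F$ is concave. Also
$$\mathbb E(k-Z_k)_+=k\Pr(Z_k\le k)-k\Pr(Z_k\le k-1)=k\Pr(Z_k=k),$$
so $F(k)=k\gamma_k$. The chord over $[0,k]$ and the tangent line at $k$ give
$$F(\sigma)\ge\gamma_k\sigma\quad(0\le\sigma\le k),\qquad F(\sigma)\le\omega_-\sigma+\omega_+k\quad(\sigma\ge0).\tag{5}$$

**Lemma 7.** Let $N_i$ be finitely many independent Poisson variables with means $\nu_i$. Let $v_i\ge0$ and $t_i\in[0,1]$, with $\sum_i\nu_it_i\le k$. Then
$$\mathbb E\max\Big\{\sum_iv_iz_i:\ z_i\in[0,N_i],\ \sum_it_iz_i\le k\Big\}\ge\gamma_k\sum_i\nu_iv_i.$$

*Proof.* Indices with $t_i=0$ contribute their full expectation $\nu_iv_i$, so assume all $t_i>0$. Fill the budget greedily in decreasing order of $v_i/t_i$. The value obtained is
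$$\int_0^\infty\min(k,C_\xi)\,d\xi,\qquad C_\xi=\sum_{i:\,v_i/t_i>\xi}t_iN_i.$$

Fix $\xi$. For each $i$ in this sum, retain each of the $N_i$ items independently with probability $t_i$. The total number retained is Poisson with mean $\mathbb EC_\xi\le k$, and its conditional mean given $(N_i)$ is $C_\xi$. Jensen's inequality and (5) give
$$\mathbb E\min(k,C_\xi)\ge F(\mathbb EC_\xi)\ge\gamma_k\,\mathbb EC_\xi.$$
Integrate over $\xi$, using $\int_0^\infty\mathbb EC_\xi\,d\xi=\sum_i\nu_iv_i$. ∎

The next lemma turns violations of (2) into a secret that leaks. The loss tends to zero as the violating vectors become small.

**Lemma 8.** Let $c>0$ and let $j\ge1$ be an integer. Suppose that for every $Q$ there are $x$ and $t\in[0,1/j]^{\mathcal Y}$ with
$$\sum_yA(x,y)g(t_y)>c\,g(Q\cdot t).$$
Then $M_k(A)\ge\gamma_{jk}\,c$.

*Proof.* **Step 1: linearize.** On $[0,1]$, the gain $g$ is the pointwise infimum of its affine majorants with positive slope. Indeed, take supporting lines at interior points, increase their slopes slightly, and use continuity at the endpoints. Write such a majorant as $(b+\tau)/s$, with $s>0$ and $b\ge0$.

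For each $Q$, the assumed strict inequality remains true when $g$ on the right is replaced by a suitable majorant. It then holds in a neighbourhood of $Q$. By compactness there are finitely many tuples $(x_i,t_i,s_i,b_i)$, with $t_i\in[0,1/j]^{\mathcal Y}$, such that
$$s_ig(\tau)\le b_i+\tau\qquad(0\le\tau\le1)\tag{6}$$
and, writing $\Gamma_i=\sum_yA(x_i,y)g(t_{iy})$,
$$\min_Q\max_i\big[s_i\Gamma_i-c(b_i+Q\cdot t_i)\big]>0.$$

**Step 2: apply minimax.** The minimax theorem for finite matrix games gives a distribution $\pi$ with
$$\sum_i\pi_is_i\Gamma_i>c\Big(\sum_i\pi_ib_i+\max_y\sum_i\pi_it_{iy}\Big).$$
Replace the maximum by a slightly larger number $\kappa>0$ that preserves the inequality, and put $\nu_i=k\pi_i/\kappa$. Then
$$\sum_i\nu_it_{iy}\le k\quad\text{for all }y,\qquad\sum_i\nu_is_i\Gamma_i>c\Big(k+\sum_i\nu_ib_i\Big).\tag{7}$$

**Step 3: sample.** Take independent Poisson variables $N_i$ with means $\nu_i$. Form a family with $N_i$ atoms of weight $s_i$ and label $x_i$, for each $i$. Give the empty family the value zero. By (6),
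$$\mathbb EV_k(p)\le k+\sum_i\nu_ib_i.\tag{8}$$

Fix $y$ and put $v_i=s_iA(x_i,y)g(t_{iy})$. Suppose $z_i\in[0,N_i]$ and $\sum_it_{iy}z_i\le k$. Assigning probability $t_{iy}z_i/N_i$ to each atom of type $i$ gives a point of $T_k$. By (1),
$$V_k(pA_y)\ge\sum_iv_iz_i.$$
Apply Lemma 7 with sizes $jt_{iy}$ and budget $jk$, and sum over $y$:
$$\mathbb E\sum_yV_k(pA_y)\ge\gamma_{jk}\sum_i\nu_is_i\Gamma_i.$$

Together with (7) and (8), this shows that
$$\mathbb E\Big[\sum_yV_k(pA_y)-\gamma_{jk}\,c\,V_k(p)\Big]>0.$$
Some realization makes the bracket positive. That realization is nonempty, so it is the required list. ∎

*Proof of Theorem 1.* If $0<c<\rho_g(A)$, the hypothesis of Lemma 8 holds with $j=1$. Lemmas 6 and 8, together with (3), therefore give
$$\gamma_k\,\rho_{g,\beta}(A)\le M_{k,\beta}(A)\le\rho_{g,\beta}(A).$$
Apply Lemma 5, and note that $\gamma_k\to1$. ∎

In particular, $\rho_{g,\beta}=\lim_kM_{k,\beta}$. Hence $\rho_{g,\beta}$ is continuous, positively homogeneous, and unchanged by zero rows and columns. The same holds for $\rho_g=\rho_{g,1}$.

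## 5. Exactness and classification

### Proof of Theorem 2

For any gains $f$ and $g$,
$$g=f\circ h\text{ with }h:[0,1]\to[0,1]\text{ concave}\quad\Longrightarrow\quad\rho_g\le\rho_f.\tag{9}$$
Indeed, if $(c,Q)$ satisfies (2) for $f$, then
$$\sum_yA(x,y)f(h(t_y))\le c\,f\Big(\sum_yQ(y)h(t_y)\Big)\le c\,f(h(Q\cdot t)).$$

Now let $f$ be a tangent of $g$. Fix $0<c<\rho_f(A)$ and an integer $j\ge1$. For each $Q$ there are $x,t$ with $\sum_yA(x,y)f(t_y)>cf(Q\cdot t)$. For large $n$ we then have $\sigma_n\le1/j$ and
$$\sum_yA(x,y)g(\sigma_nt_y)>c\,g(\sigma_nQ\cdot t).$$
Lemma 8 gives $M_k(A)\ge\gamma_{jk}c$ for the gain $g$. Let $j\to\infty$ and $c\uparrow\rho_f(A)$. With Lemma 6 and (9), we obtain
$$\rho_f(A)\le M_k(A)\le\rho_g(A)\le\rho_f(A).$$
So $M_{k,\beta}=\rho_{g,\beta}=\rho_{f,\beta}$ by (3), and Lemma 5 finishes the proof. ∎

### Proof of Theorem 3

Normalize $g(1)=1$ and let $f(t)=t^\theta$. This gain is its own tangent, so the preceding proof shows that $\rho_{f,\beta}$ equals $M_{1,\beta}$ computed for $f$.

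For the gain $f$, Hölder's inequality gives $V_1(p)=\|p\|_\alpha$. As the list varies, $\mu(x)=\sum_{u:x_u=x}p_u^\alpha/\|p\|_\alpha^\alpha$ ranges over all distributions. Hence
$$\rho_{f,\beta}(A)=\max_\mu\Big\|\Big(\Big(\sum_x\mu(x)A(x,y)^\alpha\Big)^{1/\alpha}\Big)_y\Big\|_\beta.\tag{10}$$
For $\alpha=\infty$ the inner mean is $\max_xA(x,y)$, attained by one unit atom per label. Thus $R_{f,\beta}=G_{\alpha,\beta}$.

**Sufficiency in (a).** The function $h=g^{1/\theta}$ is concave and $\sup_th(2t)/h(t)=2$. Given $\eta\in(0,1)$, choose $t\le1/2$ with $h(2t)\ge(2-\eta)h(t)$. For $\tau\in[0,1]$, concavity gives
$$\tau h(t)\le h(\tau t)\le h(t)-(1-\tau)\big(h(2t)-h(t)\big)\le(\tau+\eta)h(t).$$
Put $\sigma=\sqrt\eta\,t$. Then
$$\tau\le\frac{h(\tau\sigma)}{h(\sigma)}\le\frac{\tau\sqrt\eta+\eta}{\sqrt\eta}=\tau+\sqrt\eta.$$
Letting $\eta\to0$ shows that $f$ is a tangent of $g=f\circ h$. Theorem 2 gives $(*)$.

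**Sufficiency in (b).** Here $\beta>1$, so we may assume $W>0$. For $\alpha\le\beta$, the $\beta$-th power of the norm in (10) is convex in $\mu$. Therefore
$$G_{\alpha,\beta}(W)=G_{\beta,\beta}(W)=\max_{x,x'}\Big(\sum_yW(y|x)^\beta W(y|x')^{1-\beta}\Big)^{1/\beta}.\tag{11}$$
By (4) and Lemma 5, the leakage is at least the logarithm of (11), for every gain. If $g^{\beta'}$ is concave, then (9) gives $\rho_g\le\rho_{t^{1/\beta'}}$. Theorem 1 then gives the matching upper bound.

**Necessity in (a) and (b).** In case (b), (11) lets us replace $\alpha$ by $\beta$. So assume that $\beta\le\alpha$ and that $(*)$ holds. Letting $k\to\infty$ gives $R_{g,\beta}=R_{f,\beta}$ on all channels.

*Step 1: every stochastic $2\times2$ matrix $A$ satisfies $\rho_{g,\beta}(A)=\rho_{f,\beta}(A)$.*

This is immediate for $\beta=1$. For $\beta>1$, continuity lets us assume $A>0$. Consider the channel
$$W^\eta=\begin{pmatrix}A_{11}/2&A_{12}/2&1/2\\A_{21}/2&A_{22}/2&1/2\\\eta&\eta&1-2\eta\end{pmatrix}.$$
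As $\eta\to0$, the matrix $\eta^{1/\beta'}B[W^\eta_{x'}]$ tends to zero for $x'=1,2$. For $x'=3$ it tends to $A/2$, padded with a zero row and a zero column. Hence
$$\eta^{1/\beta'}R_{g,\beta}(W^\eta)\to\tfrac12\rho_{g,\beta}(A).$$
The same holds for $f$, which proves the claim.

*Step 2: $g^{1/\theta}$ is concave.*

Let $A$ have rows $w=(w_1,w_2)$ and $(w_2,w_1)$, where $w$ is a probability vector. For every $\mu$, the vector inside the norm in (10) has $\ell_\alpha$ norm $\|w\|_\alpha$. Since $\beta\le\alpha$,
$$\rho_{f,\beta}(A)\le2^{1/\beta-1/\alpha}\|w\|_\alpha.$$
Take $a=2^{-1/\beta'}(1,1)$ in the definition of $\rho_{g,\beta}$. Step 1 then gives $\rho_g(A)\le2^\theta\|w\|_\alpha$.

Fix $t_1,t_2\in[0,1]$, and let $Q$ attain $\rho_g(A)$. Apply (2) to the first row with $(t_1,t_2)$, and to the second row with $(t_2,t_1)$. The two left sides agree, and one of the two $Q$-averages is at most $(t_1+t_2)/2$. So
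$$w_1g(t_1)+w_2g(t_2)\le2^\theta\|w\|_\alpha\,g\Big(\frac{t_1+t_2}2\Big).$$
This holds for all $w\ge0$ by homogeneity. The exponent conjugate to $\alpha$ is $1/\theta$, so
$$g(t_1)^{1/\theta}+g(t_2)^{1/\theta}\le2\,g\Big(\frac{t_1+t_2}2\Big)^{1/\theta}.$$
A continuous midpoint-concave function is concave. This completes (b).

*Step 3: if $\beta<\alpha$, then $d(g)=2^\theta$.*

Step 2 gives $d(g)\le2^\theta$ and, by (9), $\rho_g\le\rho_f$. Let $I$ be the $2\times2$ identity matrix. By (10) and Hölder's inequality, $\rho_f(\operatorname{diag}a)=\|a\|_{1/\theta}$ for all $a\ge0$.

By continuity, some $a$ attains the supremum defining $\rho_{g,\beta}(I)$. By Step 1,
$$\max_{\tilde a\ge0,\ \|\tilde a\|_{\beta'}\le1}\|\tilde a\|_{1/\theta}=\rho_{f,\beta}(I)=\rho_g(\operatorname{diag}a)\le\|a\|_{1/\theta}.$$
Since $1/\theta<\beta'$, the maximizer on the left is unique and has equal coordinates. So $a$ is that vector and equality holds throughout. By homogeneity, $\rho_g(I)=2^\theta$.

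On the other hand, taking $Q$ uniform in (2) shows that every gain satisfies
$$\rho_g(I)\le d(g).\tag{12}$$
Thus $d(g)=2^\theta$, which completes (a).

**Part (c).** Sufficiency is (a) with $\alpha=\infty$ and $\beta=1$. Conversely, equality on the channel $I$ gives $2\le\rho_g(I)\le d(g)\le2$, by Theorem 1, (12) and (1). ∎

## 6. Proof of Theorem 4

In this section $\beta=1$, so $\exp L^{(k)}_{g,1}(W)=M_k(W)$. We use the gains
$$g(t)=\varepsilon t^\delta+t,\qquad\varepsilon>0,\quad0<\delta<1.$$
They satisfy $t\le g(t)\le\varepsilon+t$. Let $S(p)$ be the sum of the $k$ largest entries of $p$, or of all entries if there are fewer. Define
$$K=\sup_{s\ge1}\ \max_{x_1,\dots,x_s}\frac{\varepsilon s+\sum_yS\big((W(y|x_u))_{u\le s}\big)}{\varepsilon s+\min(k,s)}.$$
The ratio equals $1$ when $s\le k$, so $K\ge1$.

**Lemma 9.** If $W$ has at most $m$ outputs, then
$$M_k(W)\le\frac{m^\delta}{\min(\delta^\delta,1-\delta)}\,K.$$

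*Proof.* Every list satisfies
$$\sum_yS(pW_y)\le(K-1)\varepsilon\|p\|_1+KS(p).\tag{13}$$
For zero-one weights, this follows from the definition of $K$. In general, write $p=\int_0^\infty\mathbf 1[p>\xi]\,d\xi$. The left side is subadditive along this decomposition and the right side is additive, which proves (13).

Let $H$ denote $V_k$ for the gain $t^\delta$. Since $t_y\le m\,Q\cdot t$ for uniform $Q$, Lemma 6 gives
$$\sum_yH(pW_y)\le m^\delta H(p).$$

For each $y$, choose at most $k$ atoms attaining $S(pW_y)$. Let $p'$ be the restriction of $p$ to the at most $km$ atoms chosen. Guessing each of them with probability $1/m$ shows that $\|p'\|_1\le m^\delta H(p)$. Applying (13) to $p'$ gives
$$\sum_yS(pW_y)\le(K-1)\varepsilon m^\delta H(p)+KS(p).$$
Since $V_k\le\varepsilon H+S$, we conclude that
$$\sum_yV_k(pW_y)\le Km^\delta\big(\varepsilon H(p)+S(p)\big).$$

Finally, mix optimal strategies for $H(p)$ and $S(p)$ with weights $\delta$ and $1-\delta$. This gives $V_k(p)\ge\varepsilon\delta^\delta H(p)+(1-\delta)S(p)$, and the lemma follows. ∎

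### Proof of (a)

Fix $0<q<1/2$. Put $\lambda=-\log(1-q)$, so that $q<\lambda<1$, and let $\varepsilon=\lambda\omega_-/\omega_+$. The inputs are $1,\dots,n$. The outputs are the nonempty subsets $y\subseteq\{1,\dots,n\}$, and
$$W(y|x)=\mathbf 1[x\in y]\,q^{|y|-1}(1-q)^{n-|y|}.$$

*Upper bound on the leakage.* Let $\zeta_1,\dots,\zeta_n$ be independent Bernoulli variables with mean $q$. For any labels $x_1,\dots,x_s$,
$$\sum_yS\big((W(y|x_u))_u\big)=q^{-1}\,\mathbb E\min\Big(k,\sum_u\zeta_{x_u}\Big).$$

If a label $x$ occurs $r$ times, replace $r\zeta_x$ by a sum of $r$ independent copies of $\zeta_x$. That sum is the average of $r$ copies of $r\zeta_x$, so by concavity the expectation does not decrease. After all replacements we have a binomial variable with parameters $s$ and $q$, which is stochastically dominated by $Z_{s\lambda}$. By (5), the expectation is at most
$$\omega_-s\lambda+\omega_+k=\omega_+(\varepsilon s+k).$$
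Hence $K\le1+\omega_+/q$.

*Lower bound on the radius.* Put $t^x_y=\mathbf 1[x\in y,\ |y|\le\lambda n]$. Then $\sum_xt^x_y\le\lambda n$ for each $y$. So for every $Q$, some $x$ has $Q\cdot t^x\le\lambda$. For this $x$,
$$g(Q\cdot t^x)\le\varepsilon+\lambda=\frac{\lambda\gamma_k}{\omega_+},\qquad\sum_yW(y|x)g(t^x_y)\ge r_n,$$
where $r_n=\Pr(1+\mathrm{Bin}(n-1,q)\le\lambda n)$. Since $\lambda>q$, we have $r_n\to1$. Thus $\rho_g(W)\ge r_n\omega_+/(\lambda\gamma_k)$, for every $\delta$.

Lemma 9 now gives
$$\limsup_{\delta\to0}\frac{M_k(W)}{\rho_g(W)}\le\frac{\gamma_k}{r_n}\Big(\frac\lambda{\omega_+}+\frac\lambda q\Big).$$
Let $n\to\infty$ and then $q\to0$. The right side tends to $\gamma_k$. ∎

### Proof of (b)

We use the following extension of Feige's theorem [11], due to Ezra, Feldman and Schlesinger [12, Proposition 3.2, with $M=2$].

> Fix $0<\xi<1/e$. Given an integer $\ell$ and subsets $E_x$ of an $m$-element set, each of size $m/\ell$, it is NP-hard to distinguish between the following cases.
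>
> YES: some $\ell$ of the subsets cover the whole set.
>
> NO: for every $s\le2\ell$, any $s$ of the subsets cover at most a fraction $1-e^{-s/\ell}+\xi$ of the set.

Instances with bounded $\ell$ can be decided by exhaustive search. We may therefore assume that $\ell$, and hence $m\ge\ell$, exceeds any fixed constant.

Here $k=1$, so $\omega_-=1/e$, $\omega_+=1-2/e$ and $F(\sigma)=1-e^{-\sigma}$. Let $W_x$ be uniform on $E_x$. Take $\delta=1/m$ and
$$\varepsilon=\frac{\omega_-}{\omega_+\ell}=\frac1{(e-2)\ell}.$$

In the YES case, take one unit atom for each set in the cover. Then $\sum_yV_1(pW_y)\ge\ell$ and $V_1(p)\le\varepsilon\ell+1$. Hence
$$M_1(W)\ge\ell\omega_+/\gamma_1.$$

In the NO case, any $s$ labels, with repetitions allowed, cover a fraction at most
$$\omega_-s/\ell+\omega_++\xi=\omega_+(\varepsilon s+1)+\xi.$$
For $s\le2\ell$ this follows from (5). For $s>2\ell$ it follows from $2\omega_-+\omega_+=1$.

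The sum $\sum_y\max_uW(y|x_u)$ equals $\ell$ times the covered fraction. So $K\le1+\ell(\omega_++\xi)$, and Lemma 9 gives
$$M_1(W)\le(1+o(1))\,\ell(\omega_++\xi)\qquad(\ell\to\infty),$$
uniformly in $m\ge\ell$.

For small $\xi$ and large $\ell$, the logarithms of the YES and NO bounds differ by more than $-\log\gamma_1-\eta/2$. An interval of length at most $-\log\gamma_1-\eta$ containing the leakage would distinguish the two cases. ∎

## 7. Gains that are not concave

**Corollary 10.** Let $g$ be continuous and nondecreasing with $g(0)=0<g(1)$, and let $\hat g$ be its least concave majorant. Put $c_1=2$, and $c_k=k/(k-1)$ for $k\ge2$. Then
$$L^{(k)}_{\hat g,\beta}(W)-\log c_k\le L^{(k)}_{g,\beta}(W)\le L^{(k)}_{\hat g,\beta}(W)+\log c_k.$$
In particular, $\lim_kL^{(k)}_{g,\beta}(W)=\log R_{\hat g,\beta}(W)$.

*Proof.* The function $\hat g$ is a gain and agrees with $g$ at $0$ and $1$. It is locally affine on the open set $J=\{\hat g>g\}\subset(0,1)$. It suffices to show that $V^g_k\le V^{\hat g}_k\le c_kV^g_k$, where the superscript indicates the gain. The first inequality is clear. For the second we use a Shapley–Folkman type argument.

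Among the maximizers for $V^{\hat g}_k(p)$, choose one maximizing $\sum_ut_u^2$. Suppose two of its coordinates lie in $J$. A small transfer between them changes the objective linearly, so by optimality it does not change the objective at all. One direction of transfer increases $\sum_ut_u^2$, a contradiction. Hence at most one coordinate lies in $J$.

Raising that coordinate to $1$ shows that $V^{\hat g}_k\le V^g_{k+1}$. For $k\ge2$, this and (1) give
$$V^g_k\ge V^{\hat g}_{k-1}\ge(1-1/k)V^{\hat g}_k.$$
For $k=1$, the exceptional coordinate contributes at most $g(1)\max_up_u\le V^g_1(p)$. The other coordinates together contribute at most $V^g_1(p)$. The limit statement follows from Theorem 1. ∎

## References

1. A. Gilani, G. R. Kurri, O. Kosut, L. Sankar, *An alphabet of leakage measures*, IEEE Information Theory Workshop, 2022. arXiv:2211.15453.
2. A. Gilani, G. R. Kurri, O. Kosut, L. Sankar, *Unifying privacy measures via maximal (α,β)-leakage (MαbeL)*, IEEE Trans. Inf. Theory, 2024. arXiv:2304.07456.
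3. I. Issa, A. B. Wagner, S. Kamath, *An operational approach to information leakage*, IEEE Trans. Inf. Theory, 2020. arXiv:1807.07878.
4. J. Liao, O. Kosut, L. Sankar, F. P. Calmon, *Tunable measures for information leakage and applications to privacy-utility tradeoffs*, IEEE Trans. Inf. Theory, 2019. arXiv:1809.09231.
5. G. R. Kurri, O. Kosut, L. Sankar, *Evaluating multiple guesses by an adversary via a tunable loss function*, ISIT, 2021. arXiv:2108.08774.
6. G. R. Kurri, L. Sankar, O. Kosut, *An operational approach to information leakage via generalized gain functions*, IEEE Trans. Inf. Theory, 2024. arXiv:2209.13862.
7. M. A. Zarrabian, P. Sadeghi, *An extension of the adversarial threat model in quantitative information flow*. arXiv:2409.04108.
8. I. Csiszár, *Generalized cutoff rates and Rényi's information measures*, IEEE Trans. Inf. Theory, 1995.
9. S. Barman, O. Fawzi, *Algorithmic aspects of optimal channel coding*, IEEE Trans. Inf. Theory, 2018.
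10. S. Barman, O. Fawzi, S. Ghoshal, E. Gürpınar, *Tight approximation bounds for maximum multi-coverage*, IPCO, 2020. arXiv:1905.00640.
11. U. Feige, *A threshold of ln n for approximating set cover*, J. ACM, 1998.
12. T. Ezra, M. Feldman, M. Schlesinger, *On the (in)approximability of combinatorial contracts*, ITCS, 2024. arXiv:2311.18425.
13. J. Lindenstrauss, L. Tzafriri, *Classical Banach Spaces I*, Springer, 1977, Chapter 4.
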